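\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent(#1) \textit{#2}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}

\title[Fusion systems of alternating and classical groups]{A characterization of the $2$-fusion systems of the alternating groups and of the classical groups in odd characteristic by their Sylow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an alternating group of degree at least $24$, or a simple classical group of dimension at least $13$ over a finite field of odd order. We determine the simple saturated fusion systems on a Sylow $2$-subgroup of $H$. Up to isomorphism there are at most two, and none is exotic. The proof does not use the classification of finite simple groups.
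\end{abstract}

\maketitle

\section{Introduction}

Aschbacher's programme \cite{As} proposes to shorten the proof of the classification of finite simple groups (CFSG) in two steps. The first is to classify the simple saturated fusion systems on $2$-groups. The second is to recover the simple groups from their $2$-fusion systems. The expected outcome of the first step is Solomon's conjecture: apart from the Benson--Solomon systems, no simple $2$-fusion system is \emph{exotic}, that is, each is the fusion system $\F_S(G)$ of a finite group $G$ on a Sylow $2$-subgroup $S$.

Kaspczyk \cite{Ka} carried out the second step for $PSL_n(q)$ and $PSU_n(q)$, $q$ odd. For $n\le5$ he relies on theorems of Gorenstein--Walter, Alperin--Brauer--Gorenstein and Mason, which assume only the isomorphism type of a Sylow $2$-subgroup. For larger $n$ he assumes the whole fusion system. To remove this difference, one has to carry out the first step on the $2$-groups in question.

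The first step has been completed for $2$-groups of sectional rank at most $4$ \cite{Ol4}, for $2$-groups of class $2$ \cite{vB1}, for Sylow subgroups of groups of Lie rank $2$ in characteristic $2$ \cite{vB2}, and, by computer, for $2$-groups of order at most $2^{10}$ \cite{AOV2,BGLB}. The last of these papers includes the Sylow $2$-subgroup of $A_{14}$, to which the splitting theorems of \cite{Ol} do not apply. In unbounded rank, Kondo \cite{Ko} studied the fusion of involutions in finite groups with the Sylow $2$-subgroups of $A_{4m+2}$. Here we carry out the first step on the Sylow $2$-subgroups of all alternating groups and all classical groups in odd characteristic, apart from those of small degree or dimension.

\begin{theoremA}\label{A}
Let $H$ be $A_n$ with $n\ge24$, or one of the simple groups $PSL_n(q)$, $PSU_n(q)$, $PSp_n(q)$, $P\Omega^\eta_n(q)$ with $q$ odd and $n\ge13$. Let $S$ be a Sylow $2$-subgroup of $H$, and let $\F$ be a simple saturated fusion system on $S$. Then one of the following holds:
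\begin{enumerate}
\item[(i)] $\F\cong\F_S(H)$;
\item[(ii)] $H$ is $A_{4m}$, $A_{4m+1}$, or $\Omega_{2m+1}(q)$ with $q\equiv\pm3\bmod8$, and $\F$ is isomorphic to the $2$-fusion system of $A_{4m}$ or of $\Omega_{2m+1}(3)$;
\item[(iii)] $H$ is $A_{4m+2}$, $A_{4m+3}$, or $\Omega^\eta_{2m+2}(q)$ with $q\equiv\pm3\bmod8$ and $q^{m+1}\equiv-\eta\bmod4$, and $\F$ is isomorphic to the $2$-fusion system of $A_{4m+2}$ or of $\Omega^{\epsilon}_{2m+2}(3)$, where $\epsilon=(-1)^m$.
\end{enumerate}
In particular, $\F$ is not exotic.
\end{theoremA}

Without the CFSG, one does not know in advance that the $2$-fusion system of a given simple group is simple. We therefore prove the following stronger statement.

\begin{theoremA}\label{B}
Let $H$ and $S$ be as above, and let $\F$ be a saturated fusion system on $S$ with $O^2(\F)=\F$ and $O_2(\F)=1$. Then either $S$ is the direct product of two nontrivial strongly closed subgroups, or one of (i)--(iii) holds.
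\end{theoremA}

Following \cite{Ka}, a finite group satisfies $(\mathcal{CK})$ if $L/Z^*(L)$ is a known simple group for each $2$-component $L$ of each involution centralizer.

\begin{corollaryA}\label{C}
Let $H$ be as above, and let $G$ be a finite simple group whose Sylow $2$-subgroups are isomorphic to those of $H$. Then the $2$-fusion system of $G$ satisfies one of (i)--(iii). If $H=PSL_n(q)$ and $G$ satisfies $(\mathcal{CK})$, then $G\cong PSL^\varepsilon_n(q^*)$ for some sign $\varepsilon$ and some odd $q^*$ with $(\varepsilon q^*-1)_2=(q-1)_2$ and $(\varepsilon q^*+1)_2=(q+1)_2$.
\end{corollaryA}

Theorems \ref{A} and \ref{B} concern abstract fusion systems, so they cannot be read off from the list of simple groups. Corollary \ref{C} can, and its point is that the CFSG is not used. We do not treat the exceptional groups of Lie type or the smaller values of $n$. Some lower bound on $n$ is needed: for example, $M_{22}$ and $PSL_4(5)$ have isomorphic Sylow $2$-subgroups.

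Section \ref{s2} describes the essential subgroups which do not contain a given abelian normal subgroup $T$. Section \ref{s3} introduces $S$, a ``maximal torus'' $T$ of $S$, and its normalizer. In Sections \ref{s4} and \ref{s5} we show that all fusion outside that normalizer comes from automorphisms of order $3$ of quaternion groups and four-groups attached to reflections. Section \ref{s6} identifies the normalizer together with these subgroups. Section \ref{s7} shows that at most three fusion systems fit these data. The symplectic groups with $q\equiv\pm3\bmod8$ need a supplement, given in Section \ref{s8}. The main results are proved in Section \ref{s9}.

Several ideas are borrowed. Lemma \ref{special} is modelled on Goldschmidt's treatment of weakly closed abelian subgroups \cite{Go1}. Lemma \ref{cyclicW} is an argument in the style of Fischer's theory of $3$-transpositions. Lemma \ref{tits} goes back to Tits \cite{Ti}. The plan of recognizing an object from its torus normalizer and root subgroups is familiar from the theory of $2$-compact groups \cite{AG}.

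\medskip
\textit{Notation and Terminology.} We follow \cite{AKO} for fusion systems and \cite{KS} for groups, and use coprime action without comment. Maps are written as exponents. We write $x\sim y$ if $x$ and $y$ are $\F$-conjugate, and $PSL^-_n(q)$ for $PSU_n(q)$. An extension of an automorphism of odd order is always chosen to have odd order.

\section{Preliminaries on fusion systems}\label{s2}

Let $\F$ be a saturated fusion system on a finite $2$-group $S$. Besides the extension axiom and Alperin's fusion theorem, we use the following facts from \cite[Part I]{AKO}. Each $P\le S$ is carried to a fully normalized subgroup by a morphism defined on $N_S(P)$. We have $O^2(\F)=\F$ if and only if $\foc(\F)=S$. A subgroup with a central series of strongly closed subgroups is normal in $\F$. If a centric subgroup $P$ is normal in $\F$, then $\F$ is realized by a finite group in which $P$ is normal and self-centralizing, called its \emph{model}.

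\begin{lemma}\label{transfer}
Let $V\le S$ be abelian, fully centralized, and a direct factor of $C=C_S(V)$. Put $C_0=\foc(C_\F(V))$. Then $V\cap C_0=1$. If $V\le P\le C$, then every $\F$-morphism $P\to C$ normalizing $V$ is the composite of an $\F$-automorphism of $C$ and a morphism of $C_\F(V)$, and so maps $P\cap C_0$ into $C_0$.
\end{lemma}

\begin{proof}
Transfer a projection $C\to V$ along a characteristic biset of $C_\F(V)$, as in \cite[I.8]{AKO}. The resulting homomorphism kills $C_0$. It raises each element of $V$ to a fixed odd power, because $V$ is central in $C_\F(V)$. This gives the first claim. The second follows from the extension axiom.
\end{proof}

Let $T$ be an abelian normal subgroup of $S$, and let $R$ be an essential subgroup with $T\not\le R$. Put $U=R\cap T$ and $\Gamma=\Out_\F(R)$. The automorphisms which extend to larger subgroups generate a strongly embedded subgroup $\Gamma_0$ of $\Gamma$ \cite[I.3.3]{AKO}. Fix $a\in N_T(R)$ whose image $\bar a$ in $\Gamma$ is an involution.

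\begin{lemma}\label{special}
Each element of odd order in $\Gamma\setminus\Gamma_0$ inverted by $\bar a$ has a lift $\alpha\in\Aut_\F(R)$ of odd order with the following properties, where $X=UU^\alpha$, $Z=U\cap U^\alpha$ and $\overline X=X/Z$.
\begin{enumerate}
\item[(i)] $Z\le Z(X)$, the group $\overline X=\overline U\times\overline U^\alpha$ is elementary abelian, and $b\mapsto[b,a]$ is an isomorphism $\overline U^\alpha\to\overline U$. Also, $\alpha$ centralizes $Z$ and $R/X$, and $C_{\overline X}(\alpha)=1$. On $\overline X$, the element $a$ inverts $\alpha$, and both commute with $R$.
\item[(ii)] $a$ normalizes $\gen\alpha\Aut_X(R)$.
\item[(iii)] If $Z<B\le U^\alpha$ and $B\trianglelefteq R$, then $U=\{x\in T:[x,B]\le Z\}$.
\item[(iv)] Every element of $S$ which normalizes $X$ and $Z$ and centralizes $\overline X$ lies in $R$. The group $K=[R,\alpha]$ is fully centralized, and $C_S(K)\le R$.
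\end{enumerate}
These elements and $\Gamma_0$ generate $\Gamma$.
\end{lemma}

\begin{proof}
An involution in $\Gamma_0$ and an involution outside $\Gamma_0$ have a product of odd order. So if $g\in\Gamma\setminus\Gamma_0$, then $\bar a^g=\bar a^h$ for some $h$ of odd order inverted by $\bar a$, and $g\in C_\Gamma(\bar a)h\subseteq\Gamma_0h$. This proves the last statement.

Take any lift $h$ of the given element, and choose $\alpha$ in $L=\gen{c_a,c_a^h}$. Then $U^\alpha=U^h$. As $a$ centralizes $U$ and $R/U$, the group $L$ centralizes $Z$ and $R/X$. Since $U$ and $U^\alpha$ are abelian and normal in $R$, we have $X'\le Z\le Z(X)$. Thus $L$ commutes with $R$ on $\overline X$. It acts there as a dihedral group, since $a^2\in U$.

An element of $\overline U^\alpha$ fixed by $a$ is fixed by $L$, so it also lies in $\overline U$ and is trivial. Hence $b\mapsto[b,a]$ is injective, and therefore bijective. Its image has exponent $2$ because $a^2$ acts trivially. A nontrivial element of $C_{\overline X}(\alpha)$ fixed by $a$ would lie in $\overline U\cap\overline U^\alpha$. So $C_{\overline X}(\alpha)=1$, and (i) holds. By the Schur--Zassenhaus theorem, $\gen\alpha^{c_a}$ is $\Inn(R)$-conjugate to $\gen\alpha$. Since $R=XC_R(\alpha)$, we obtain (ii).

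The right side in (iii) is an $R$-invariant subgroup containing $U$. If it is larger than $U$, it contains some $a'\in N_T(R)$ whose image in $\Gamma$ is an involution. Modulo $\Inn(R)$, the automorphisms $c_{a'}$ and $c_a^h$ are conjugate in the group they generate. Consider a composition factor of $\overline X$ under $\gen{L,c_{a'}}\Inn(R)$. It is a free module for the involution induced by $c_a^h$, by (i), and hence also for that induced by $a'$. Therefore $C_{\overline X}(a')=\overline U$, contrary to $[a',B]\le Z$.

For (iv), let $Y$ be $\overline X$ or $K$. Let $\Gamma_1$ and $\Gamma_2$ be the images in $\Gamma$ of the normalizer and the centralizer of $Y$ in $\Aut_\F(R)$. Then $\Gamma_1\cap\Gamma_0$ is strongly embedded in $\Gamma_1$, so $\Gamma_1$ has one class of involutions. If $|\Gamma_2|$ were even, $\Gamma_2$ would contain $\bar a$ and hence the image of $\alpha$, which is absurd. So $|\Gamma_2|$ is odd. As $R$ is centric and normalizes $C_S(Y)$, it follows that $C_S(Y)\le R$. The same argument gives $C_S(K^\varphi)\le R^\varphi$ for each $\F$-morphism $\varphi$ defined on $N_S(K)$. Thus $K$ is fully centralized.
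\end{proof}

We call $(R,\alpha)$ a \emph{special pair}. By Alperin's theorem and downward induction on $|R|$, the system $\F$ is generated by the automorphisms $\alpha$ of the special pairs and the groups $\Aut_\F(R)$ with $R\ge T$ fully normalized.

\section{Auxiliary results on the Sylow $2$-subgroups}\label{s3}

\subsection{Basic definitions}
Let $t$ have order $2^e$, $e\ge2$, and put $y=t^{2^{e-2}}$ and $z=y^2$. Let $Q$ be either $\gen t$, or a dihedral, semidihedral or generalized quaternion group $\gen{t,r}$ of order $2^{e+1}$. We call $1,\dots,m$ the \emph{blocks}. For $x\in Q$, let $x_i$ be the element $x$ in the $i$-th factor of $Q^m$. Put $\zeta=z_1\cdots z_m$.

If $Q$ is noncyclic, let $\delta\colon Q\wr\Sym(m)\to Q/Q'$ be the product of the coordinates, and put $N=\delta^{-1}(D)/Z_0$ with $D$ and $Z_0$ as in the table. All congruences are modulo $4$, and $Q\cong D_8$ for the alternating groups.

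\begin{center}\footnotesize
\begin{tabular}{c|c|c|c|l}
Type&$Q$&$D$&$Z_0$&$H$\\\hline
SD0&semidihedral&$\gen{rQ'}$, $|r|=4$&$\gen\zeta$&$PSL^\varepsilon_{2m}(q)$, $q\equiv-\varepsilon$\\
SD1&semidihedral&$Q/Q'$&$1$&$PSL^\varepsilon_{2m+1}(q)$, $q\equiv-\varepsilon$\\
Sp&quaternion&$Q/Q'$&$\gen\zeta$&$PSp_{2m}(q)$\\
O0&dihedral&$1$&$\gen\zeta$&$P\Omega^\eta_{2m}(q)$, $q^m\equiv\eta$\\
O1&dihedral&$\gen{rQ'}$&$1$&$\Omega_{2m+1}(q)$; $A_{4m}$, $A_{4m+1}$\\
O2&dihedral&$Q/Q'$&$1$&$\Omega^\eta_{2m+2}(q)$, $q^{m+1}\equiv-\eta$; $A_{4m+2}$, $A_{4m+3}$
\end{tabular}
\end{center}

The cyclic type belongs to $H=PSL_m^\varepsilon(q)$ with $q\equiv\varepsilon\bmod4$. Here $N$ is the group of monomial matrices of determinant $1$ with nonzero entries in $\gen t$, modulo its group $Z_0$ of scalars.

In each case $N$ is isomorphic to a subgroup of odd index in $H$, for suitable $e$; see \cite{CF,Wo}. For the alternating groups, the blocks are sets of four letters. For the classical groups they are lines or planes, and $Q$ is a Sylow $2$-subgroup of $GL_1^\varepsilon(q)$, $GL_2^\varepsilon(q)$, $Sp_2(q)$, or the orthogonal group of a plane of square discriminant. In the symplectic and orthogonal cases, $e=2$ exactly when $q\equiv\pm3\bmod8$.

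Let $S$ be the preimage in $N$ of a Sylow $2$-subgroup of $\Sym(m)$ containing $(1\,2)$, and let $\F$ be a saturated fusion system on $S$. We assume $m\ge9$ in the cyclic type. In the other types we assume $m\ge5$ in this section and $m\ge6$ afterwards.

We write $\widehat T=\gen t^m$ additively, except in products with other elements of $N$. Let $T$ be the subgroup of $N$ represented by elements of $\widehat T$. Modulo $Z_0$, it consists of the vectors of sum zero in the cyclic type, those of even sum in types SD0, O0 and O1, and all vectors otherwise. We have $C_S(T)=T$. We often use that a nonzero element of $Z_0$ has no zero coordinate. Let $J$ be the kernel of the action of $N$ on the blocks. If $Q$ is noncyclic, put $J_0=\gen{z_1,\dots,z_m}\le T$ and $E=J/T$.

Let $\sigma_{ij}$ be the transposition $(i\,j)$. For noncyclic $Q$, let $\rho_i$ be the automorphism of $\widehat T$ induced by $r_i$, and put $\sigma'_{ij}=\sigma_{ij}\rho_i\rho_j$. Products of the $\rho_i$ are called \emph{sign changes}. The group $E$ consists of the even sign changes in type O0, and of all sign changes otherwise.

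A \emph{reflection} is an involution $s\in\Aut(T)$ for which $T_s=[T,s]$ is cyclic. We write $z_s$ for the involution of $T_s$. Each involution of $N/T$ is a product of elements $\sigma_{ij}$, $\sigma'_{ij}$, $\rho_i$ with disjoint supports, and it is a reflection only if there is just one factor. Note that $T_{\sigma_{ij}}=\gen{t_i-t_j}$ and $T_{\rho_i}=\gen{2t_i}$.

\subsection{Weak closure}
\begin{lemma}\label{wc}
Let $R\ge T$ be fully normalized. Then $\Aut_\F(R)$ normalizes $T$ if $Q\not\cong Q_8$, and it normalizes $J_0$ if $Q\cong Q_8$.
\end{lemma}

\begin{proof}
Let $T^*\ne T$ be an $\Aut_\F(R)$-conjugate of $T$. Both are abelian and normal in $R$, so $[T,x,x]=0$ for $x\in T^*$. Suppose $x$ moves a block $i$. Then $t_i(1-x)^2$ is nonzero and supported on at most three blocks of the $x$-orbit of $i$. Choose $j$ in another orbit or, if $x$ is an $m$-cycle, put $j=i^{x^4}$. Then $(t_i-t_j)(1-x)^2$ is nonzero and has a zero coordinate, a contradiction. So $T^*\le J$ and $Q$ is noncyclic. If $x$ involves $\rho_i$, the $i$-th coordinate of $(t_i-t_j)(1-x)^2$ is an odd multiple of $4t$. Hence $e=2$.

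The preimage $P$ of $T^*$ in $Q^m$ is abelian. Otherwise $P'=\gen\zeta$, all projections $P\to Q/Z(Q)$ have the same kernel, and $|P|\le2^{m+2}$, which is too small. So $P\le P_1\times\dots\times P_m$ with $P_i\le Q$ of order $4$. If $Q\cong Q_8$, equality holds and $\Phi(T^*)=J_0=\Phi(T)$, as required.

Let $Q\cong D_8$. Then $h\ge1$ of the $P_i$ are four-groups, and $|\Phi(T^*)|\le2^{m-h}$. In type O2 this contradicts $|\Phi(T)|=2^m$. In type O0, the order of $T^*$ forces all $P_i$ to have the same image in $Q/Q'$, so $T^*$ is elementary abelian, which is false.

In type O1 we have $|\Phi(T)|=2^{m-1}$. This forces $h=1$ and $P_i=\gen{z,tr}$ for the block $i$ concerned. So $T^*=T^{(i)}$ is determined by $i$. The orbit of $T$ has odd length, so it contains two groups $T^{(i)}$ and $T^{(j)}$. They meet in a subgroup of index $4$, whereas $T$ meets every other member of the orbit in a subgroup of index $2$. This is impossible.
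\end{proof}

\emph{Until Section \ref{s8} we assume $Q\not\cong Q_8$.} Then $T$ is weakly closed, by Alperin's theorem. Let $G$ be the model of $N_\F(T)$, and put $W=G/T=\Aut_\F(T)$. Thus
\begin{equation}\label{induced}
\text{every $\F$-morphism whose domain contains $T$ is induced by $G$.}
\end{equation}
By the extension axiom, $W$ controls fusion in $T$.

\begin{lemma}\label{fc}
Let $P\le S$. Suppose that $C_G(P\cap T)=T$, or that $T$ normalizes $P$ and $C_S(P)$ is a Sylow $2$-subgroup of $C_G(P)$. Then $P$ is fully centralized.
\end{lemma}

\begin{proof}
In the second case, \eqref{induced} shows that $P$ has a fully normalized $G$-conjugate, and the claim follows. In the first case put $U=P\cap T$, and let $\varphi\colon P\to S$ be a morphism. To bound $|C_S(P^\varphi)|$ we may assume $U^\varphi$ fully normalized. Then $\varphi|_U$ extends to $T$, so it is induced by some $g\in G$. For $x\in P$, the elements $x^\varphi$ and $x^g$ agree modulo $C_G(U^g)=T^g$. Hence $C_S(P^\varphi)\le C_{T^g}(P^\varphi)=C_T(P)^g$.
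\end{proof}

\subsection{The reflections in $W$}
\begin{lemma}\label{signedW}
Let $Q$ be noncyclic. Then $W$ permutes $z_1,\dots,z_m$ with kernel $E$, and it permutes the sign changes accordingly. The reflections of $W$ are the $\rho_i$ lying in $E$ and, over each transposition $(i\,j)\in W/E$, two elements $s$ and $s\rho_i\rho_j$, with $z_s=z_i+z_j$. Reflections with disjoint supports commute.
\end{lemma}

\begin{proof}
The elements of $W$ acting trivially on $2^{e-1}T$ and on $\Omega_1(T)/2^{e-1}T$ form a normal $2$-subgroup $E_0$, so $E_0\le S/T$. It lies in $E$ and contains the even sign changes. Thus $J_0=C_T(E_0)$ is $W$-invariant. As $|\Omega_1(T):J_0|\le2$, the normal subgroup $C_W(J_0)$ is a $2$-group, so it equals $E$.

The $\rho_i\rho_j$ are the elements $x\in E$ for which $[T,x]$ has rank $2$. So $W$ permutes the groups $\gen{z_i,z_j}$, and hence their nontrivial intersections $\gen{z_i}$. The list of reflections follows by conjugating into $S/T$. By that list, the commutator of two reflections with disjoint supports is a sign change supported on both supports, so it is trivial.
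\end{proof}

In particular the \emph{weight} of an element of $J_0$, that is, its number $h$ of nonzero coordinates, is invariant under $\F$-conjugacy. If $Z_0\ne0$, we identify $h$ with $m-h$ here.

\begin{lemma}\label{cyclicW}
Let $Q$ be cyclic. Then $W$ is faithful on $\Omega_1(T)$, and $s\mapsto z_s$ is injective on its reflections. The reflections generate a direct product of symmetric groups, in which they are the transpositions.
\end{lemma}

\begin{proof}
The kernel on $\Omega_1(T)$ is a normal $2$-subgroup, and $S/T$ is faithful there. So $W$ is faithful, and reflections act as transvections. Two reflections generating a $2$-group are simultaneously conjugate into $S/T$, so they commute and have distinct $z_s$. Otherwise they generate $\Sym(3)$, and each moves the involution $z_s$ of the other.

Call two reflections adjacent if they do not commute. No reflection $s$ is adjacent to three distinct commuting reflections $s_1,s_2,s_3$. Indeed, $s_4=s^{s_1s_2s_3s}$ would satisfy $z_{s_4}=z_{s_1}+z_{s_2}+z_{s_3}$ and commute with the $s_i$. No four reflections of $S/T$ satisfy such a relation, as $m\ge9$.

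In a connected component of the adjacency graph, take a maximal subgroup $\Sym(k)$ whose transpositions are reflections. Suppose a further reflection $s$ is adjacent to one of them. Since $z_{(i\,j)}+z_{(j\,l)}=z_{(i\,l)}$, the transpositions adjacent to $s$ are those joining some set $I$ of letters to its complement, where $1\le|I|\le k/2$. By the preceding paragraph, $|I|\le2$. If $I=\{1,2\}$, then $(2\,3)$ is adjacent to the commuting reflections $s$, $(1\,2)$, $(3\,4)$. So $|I|=1$, and the Coxeter relations give a subgroup $\Sym(k+1)$, contrary to maximality.
\end{proof}

\begin{lemma}\label{uconj}
Let $s\in W$ be a reflection, let $u\in T_s$ have order $4$, and let $x\in\Omega_1(C_T(s))$. If $u+x\sim u$, then $x\in T_s$.
\end{lemma}

\begin{proof}
We may assume $s\in S/T$. Choose $g\in W$ with $u^g=u+x$. Then $g$ fixes $z_s=2u$. So $s^g=s$, in which case we are done, or $\{s,s^g\}=\{\sigma_{ij},\sigma'_{ij}\}$. In the latter case $x\in\{z_i,z_j\}$, and $s$ does not fix $x$.
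\end{proof}

\section{The special pairs}\label{s4}

We keep the notation of Lemma \ref{special}, and write $A$ for the image of $U^\alpha$ in $S/T$. For $e=2$, $Q$ noncyclic and $c=\{i,j\}$, put
\[L_c=\gen{z_i,\ \sigma_{ij},\ x_ix_j\ (x\in Q)}\cong Q\circ D_8 .\]

\begin{proposition}\label{structure}
Let $(R,\alpha)$ be a special pair of $\F$, or of a saturated subsystem whose Sylow group contains $J$. Then $\alpha$ has order $3$, and $A$ is generated by a set $\Sigma$ of reflections with the following properties.
\begin{enumerate}
\item[(i)] The supports of the members of $\Sigma$, called \emph{cells}, are pairwise equal or disjoint, and $R$ permutes them transitively.
\item[(ii)] $K$ is the product of pairwise commuting $\alpha$-invariant groups $K_s=\gen{u_s,w_s}$, $s\in\Sigma$, where $u_s\in T_s$ and $w_s=u_s^\alpha$ induces $s$ on $T$. Also $X=KZ$ and $\Omega_1(T)\le U$.
\item[(iii)] One of the following holds.
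\begin{enumerate}
\item[(Q)] Each $K_s$ is isomorphic to $Q_8$, and $Z=C_T(A)$.
\item[(V)] Each $K_s$ is a four-group, with $s=\rho_i$ and $u_s=z_i$ for some $i$. Moreover $Z_0=0$, and $z_j\in Z$ for every block $j$ in no cell.
\end{enumerate}
\item[(iv)] For each cell, some $\F$-automorphism of $X$ agrees with $\alpha$ on the groups $K_s$ of that cell, and centralizes $Z$ and the other $K_s$. If $e\ge3$, the same holds for each individual $K_s$.
\item[(v)] If $e=2$ and a cell $c$ carries two reflections $s,s'\in\Sigma$, then $K_sK_{s'}\le L_cJ_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{special}, $A$ is elementary abelian of order $|U:Z|$, and
\[2U+[U,A]\le Z\le C_T(A),\qquad U=Z+[a,A].\]
Fix an involution $b\in A$ centralized by $R$. For every such involution,
\begin{equation}\label{Ub}
U=\{x\in T:[x,b]\in Z\}\ge C_T(b).
\end{equation}

\step1{The orbits of $A$ on the blocks have length at most $2$.}

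Let $Q$ be noncyclic. If $b$ interchanges $i$ and $j$, then $t_i+t_i^b\in U$, so $z_i+z_j\in Z$ and $A$ stabilizes $\{i,j\}$. If $b$ fixes $i$, then $z_i\in U$, and $[z_i,A,A]=0$ excludes an orbit of length at least $4$.

Let $Q$ be cyclic. If $b$ fixes an $A$-orbit pointwise, then $y_i-y_j\in U$ and $z_i+z_j\in Z$ for all $i,j$ in it, so its length is at most $2$. Suppose $b'\in A$ moves a $b$-orbit $O$ of length $2$. Choose a $b$-orbit $O'$ different from $O$ and $O^{b'}$. There is $x\in C_T(b)$ supported on $O\cup O'$ with both coordinates on $O$ equal to $y$. Then $[2x,b']$ is nonzero with at most $8$ nonzero coordinates, contrary to $2x\in Z$.

\medskip
On each of its orbits, $A$ therefore induces one of the groups $1$, $\gen{\rho_i}$, $\gen{\sigma_{ij}}$, $\gen{\sigma'_{ij}}$, $\gen{\sigma_{ij},\sigma'_{ij}}$. Let $\Sigma$ be the set of all these generators, so that $A\le\gen\Sigma$. Put $n=|\Sigma|$, and let $k$ be the number of cells. Call a block \emph{free} if it lies in no cell, and call a cell \emph{double} if it carries two members of $\Sigma$.

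\step2{We have $|\gen\Sigma:A|\le2$, and every element of $U$ has even coordinate sum on each cell.}

Let $M=(\mathbb Z/4)^\Sigma$. Define $f\colon M\to\widehat T/Z_0$ by sending the basis vectors belonging to $\sigma_{ij}$, $\sigma'_{ij}$, $\rho_i$ to $y_i-y_j$, $y_i+y_j$, $y_i$, respectively. Let $M_b$ be spanned by the $n_b$ basis vectors whose reflections occur in $b$, and let $x_b$ be the projection of $x\in M$ on $M_b$. Then $[f(x),b]=f(2x_b)$. Put
\[Z^*=f^{-1}(Z),\qquad U^*=\{x\in M:2x_b\in Z^*\}.\]
We have $|U^*|=2^{2n-n_b}|Z^*\cap2M_b|$ and $|Z^*\cap2M|\le2^{n-n_b}|Z^*\cap2M_b|$. So $|U^*:Z^*\cap2M|\ge2^n$. By \eqref{Ub}, $f^{-1}(U)=U^*\cap f^{-1}(T)$. This has index $2^\iota$ in $U^*$ with $\iota\le1$. If $\iota=1$, then $e=2$, the type is O0 or O1, and some cell is a single block.

For $x\in C_T(A)$ with lift $\hat x\in\widehat T$, the map $b'\mapsto[\hat x,b']$ is a homomorphism $A\to\Omega_1(Z_0)$. Let these homomorphisms form a group of order $2^d$. Then $|Z^*:Z^*\cap2M|\le2^d$. Each of the homomorphisms can be read off from any one coordinate. So it factors through the action of $A$ on each cell, and it vanishes if there is a free block. Therefore
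\[2^{n-d-\iota}\le|U:Z|=|A|\le2^{n-d(k-1)}.\]
If $d>0$, there is no free block, so $k\ge3$, and $k\ge4$ if $\iota=1$. This contradicts the inequality. Hence $d=0$ and $|\gen\Sigma:A|\le2^\iota$. Elements of $Z$ thus lift to $A$-fixed vectors. Such vectors, and the commutators $[a,b']$, have even sum on each cell. This proves (2).

\step3{Either $A=\gen\Sigma$ and $R$ is transitive on the cells, or the following \emph{exceptional case} holds: $\iota=1$, there is no free block, $R$ fixes a cell $\{l\}$ and is transitive on the $k-1\ge4$ other cells, and $A$ projects isomorphically onto $\gen{\Sigma\setminus\{\rho_l\}}$.}

By (2), $t_i-t_j\notin U$ if $i$ lies in a cell not containing $j$. So by \eqref{Ub}, an $R$-fixed involution of $A$ is trivial on at most one cell, and on none if there is a free block. If $A=\gen\Sigma$, apply this to the product of the reflections in each orbit of cells. As $m>4$, there is only one orbit.

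Suppose $A\ne\gen\Sigma$. Then $\iota=1$, so $f(x)\notin T$ for some $x\in U^*$. There is no free block $j$, since $f(x)+t_j$ would lie in $U$ and contradict (2). Hence $k\ge4$. Record, for each element of $U^*$, the set of one-block cells at which it is odd. By (2), a set of even size arising in this way is empty. So exactly one set of odd size arises. It is $R$-invariant, and thus contains an $R$-fixed block $l$.

If $R$ had three or more orbits on the cells, two of them would together omit at least two cells. The $R$-fixed elements of $\gen\Sigma$ supported on those two orbits form a group of order at least $4$. This group meets $A$ nontrivially, which is impossible. So there are two orbits. Finally $\rho_l\notin A$, since $\rho_l$ is trivial on more than one cell. This proves (3).

\medskip
Put $\Sigma_0=\Sigma\setminus\{\rho_l\}$ in the exceptional case, and $\Sigma_0=\Sigma$ otherwise. Then $A$ has an $R$-invariant basis $(b_s)_{s\in\Sigma_0}$, where $b_s=s$ or, in the exceptional case, possibly $b_s=s\rho_l$. The elements $u_s=[b_s,a]$ form an $R$-invariant basis of $\overline U$. In the exceptional case, (2) and $[a,R]\le U$ show that the sums of $a$ over the cells other than $\{l\}$ all have the same parity. As $k-1$ is even, $a$ is even at $l$. So in all cases $u_s\in T_s$. Its order is $2$ or $4$, since $2u_s\in Z$.

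\step4{If $s\in\Sigma_0$ has support $\{i,j\}$, then $u_s$ has order $4$.}

For noncyclic $Q$, the proof of (1) gives $z_i+z_j\in Z$ or $z_i\in U$, and the latter also implies $z_i+z_j\in Z$. For cyclic $Q$ with a free block $h$, we have $y_i+y_j+z_h\in U$, so again $z_i+z_j\in Z$. For cyclic $Q$ without free blocks, $z_s+z_{s'}\in2C_T(A)\le Z$ for all $s,s'\in\Sigma$. So the image of $z_s$ in $\overline U$ is fixed by $R$, whereas that of $u_s$ is not. In each case $u_s\ne z_s$.

\step5{Suppose $e=2$ and the cells of $\Sigma_0$ are double. Then $\overline X$ is a direct sum of $\alpha$-invariant subspaces $\overline{X_c}$, one for each such cell, and $[X_c,\alpha]\cong L_c$.}

By (4), $Z=C_T(A)$. Lift $X$ to $Q\wr\Sym(m)$. The square of each of its elements projects into $\gen{z_iz_j}$ on the cell $c=\{i,j\}$. It follows that the projection of $X$ on $c$ is $L_c$, and that $\overline X$ is the direct sum of the groups $\overline{X_c}=L_c/Z(L_c)$.

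The commutator map of $X$ is $\sum_c\omega_cz_c$, where $\omega_c$ is the symplectic form of $L_c$ and $z_c=z_i+z_j$. It is preserved by $\alpha$. Either the $z_c$ are independent, or there are at least three and their only relation is $\sum z_c=0$. So $\alpha$ preserves each $\omega_c$, or each $\omega_c+\omega_{c'}$. Intersecting radicals and taking orthogonal complements, we see that $\alpha$ preserves each $\overline{X_c}$.

Let $X_c$ be the preimage of $\overline{X_c}$. Then $K_c=[X_c,\alpha]$ is extraspecial of order $32$, with $K_c\cap Z=\gen{z_c}$. Let $x\in K_c$. Its components on the other double cells lie in $J_0$. In the exceptional case the type is O1, because $s\rho_l\in W$ for some $s$, and the projection of $X$ on $l$ lies in a four-group. Since $x^2\in\gen{z_c}$, the components of $x$ on the free blocks lie in $\gen z$, unless $Z_0\ne0$, $c$ is the only cell, and all these components are odd.

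In that situation take two free blocks $h,h'$. By Lemma \ref{special}(iv), $r_hr_{h'}\in R$. So $z_h+z_{h'}=[x,r_hr_{h'}]$ lies in $K\cap Z=\gen{z_c}$, which is false. Hence projection on $c$ gives $K_c\cong L_c$. Outside the exceptional case we also obtain $K_c\le L_cJ_0$, which will give (v).

\step6{We have $\alpha^2+\alpha+1=0$ on $\overline X$.}

In the situation of (5), $Q\cong D_8$ and $\Out(L_c)\cong O_4^+(2)$. Its nontrivial elements of odd order have order $3$, and the claim follows because $\alpha$ has no fixed points.

In all other situations $R$ is transitive on $\Sigma_0$. If not, then $e\ge3$, the cells are double, and we may take $b$ to be the product of one of the two orbits. For $s$ in the other orbit and $x\in T_s$ of order $8$, we have $[x,b]\in\gen{z_s}\le Z$. So $x\in U$, although $s$ moves $2x$. This is a contradiction.

The endomorphism $\theta=\alpha+\alpha^{-1}$ of $\overline X$ is semisimple and invertible. It commutes with $R$ and $a$, so it acts on $\overline U=C_{\overline X}(a)$. This is a transitive permutation module for the $2$-group $R$, so it has a unique nonzero fixed vector, which $\theta$ fixes. The submodule $\overline U(\theta-1)$ meets $\ker(\theta-1)$ trivially, and is therefore zero. Thus $\theta=1$, proving (6).

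\medskip
It follows that $\alpha$ has order $3$ and that $w_s=u_s^\alpha$ induces $b_s$. The groups $\gen{Z,u_s,w_s}$ are invariant under $\alpha$ and $a$. They commute pairwise, because $U^\alpha$ is abelian and $b_{s'}$ fixes $u_s$ for $s'\ne s$. Put $K_s=[\gen{Z,u_s,w_s},\alpha]$. This is quaternion of order $8$ or a four-group, according as $u_s$ has order $4$ or $2$, and by transitivity the same alternative holds for all $s$. By Lemma \ref{special}(ii), $a$ normalizes $K_s$. So $u_s\in K_s$ and $K_s=\gen{u_s,w_s}$.

\step7{The exceptional case does not occur.}

Otherwise $b_s=s\rho_l$ for some $s$. Conjugating by $t_l-t_j$, with $j$ in a third cell, gives $w_s\sim w_sz_l$. If $z_l\in Z$, then applying $\alpha^{-1}$ gives $u_s\sim u_s+z_l$. This contradicts Lemma \ref{uconj} or the invariance of weights.

So $z_l\notin Z$. As $z_l\in C_T(A)\le U$, the $K_s$ are four-groups $\gen{z_i,w_i}$, $i\ne l$. Then $U=J_0$, and $R$-invariance gives $Z=\gen\zeta$. Fix $h\ne l$, let $I$ be the set of the other $m-2$ blocks, and let $z_I$ and $w_I$ be the products over $I$. As $|I|$ is odd, $w_I$ involves $\rho_l$, and conjugation by $\sum_{i\ne h}t_i$ takes $w_I$ to $w_Iz_h\zeta$. Applying $\alpha^{-1}$ gives
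\[z_I\sim z_I\,z_hw_h\,\zeta=w_hz_l\sim w_h\sim z_h,\]
contrary to the invariance of weights.

\step8{Statement (iv) holds.}

Let $i$ lie in the given cell. For $j$ outside it, put $x_j=y_i-y_j$; if the $K_s$ are quaternion and the cells are single blocks, put $x_j=2^{e-3}(t_i-t_j)$ instead. Then $x_j$ centralizes $Z$ and normalizes every $K_s$. It induces an outer involution on $K_s$ if the cell of $s$ contains $i$ or $j$, and it centralizes $K_s$ otherwise. Choose distinct $j,j'$ outside the given cell and not in a common cell. Then $[[\alpha,x_j],x_{j'}]$ is the required automorphism modulo $\Inn(X)$. If $e\ge3$ and the cell is double, take a further commutator with an element of order $8$ in $T_s$.

\step9{Conclusion.}

If the $K_s$ are quaternion, the $u_s$ are independent modulo $C_T(A)$, so $Z=C_T(A)$. Also $[\Omega_1(T),s]\le\gen{z_s}\le Z$, so $\Omega_1(T)\le U$.

Let the $K_s$ be four-groups, and let $j$ be free. If $y_j\in T$, then $z_j\in2C_T(A)\le Z$. Otherwise $e=2$ and the type is O1. Then $T$ normalizes $K_s$, so after conjugating in $G$ we may assume $K_s$ fully normalized, say with $s=\rho_i$. Projection on the block $i$ shows that $K_s$ is a direct factor of $C=C_S(K_s)$. Also $z_j=[r_j,t_j-t_h]\in C'$ for $h\ne i,j$. If $\beta$ is the automorphism given by (8), Lemma \ref{transfer} yields $[z_j,\beta]\in K_s\cap\foc(C_\F(K_s))=1$. This holds for each $s$, so $\alpha$ fixes $z_j$, and $z_j\in Z$.

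As the $u_s$ are independent modulo $Z$, we get $\zeta\notin Z$. So $Z_0=0$ and $\Omega_1(T)=J_0\le U$.
\end{proof}

If $Q$ is dihedral, no $\rho_i\in W$ has a lift with square $z_i$. So the cells of a pair of kind (Q) then have two blocks.

\section{Root subgroups}\label{s5}

A \emph{root subgroup} is a $G$-conjugate $K_s^g$ of a group $K_s$ coming from a special pair of $\F$. We say that it lies \emph{over} the reflection $s^g$. Let $L\le S$, and let $\beta$ be an automorphism of $L$ of order $3$ centralizing $Z(L)$. We call $(L,\beta)$ a \emph{move} if the extension of $\beta$ to $LC_S(L)$ by the identity on $C_S(L)$ lies in $\F$.

\begin{lemma}\label{moves}
Let $(R,\alpha)$ be of kind (Q). Put $L=K_sK_{s'}$ if $e=2$ and $s,s'$ are the reflections of a double cell, and put $L=K_s$ otherwise. Then $(L,\alpha|_L)$ is a move, and so is each of its $G$-conjugates in $S$.
\end{lemma}

\begin{proof}
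The group $U$ contains $\Omega_1(T)$, $C_T(A)$ and the $u_s$. By Lemmas \ref{signedW} and \ref{cyclicW}, it follows that $C_G(U)=T$, with one exception. The exception occurs in type O1 with $e=2$ and exactly one free block $l$, where $C_G(U)=T\gen{r_l}$; in that case $T$ normalizes $LU$. By Lemma \ref{fc}, $LU$ is always fully centralized.

Let $C=C_S(LU)$. The automorphism of Proposition \ref{structure}(iv) restricts to $LU$, and then extends to $\gamma\in\Aut_\F(LC)$. It centralizes $C_U(L)\ge\Omega_1(C_T(L))$. If $C=C_T(L)$, then $\gamma$ centralizes $C$. In the remaining case, $\gamma$ centralizes $C\cap J_0$, which contains all squares of $C$. The square of an element of $C$ determines the parities of its coordinates outside $l$, and hence its coset modulo $C_1=C\cap J_0\gen{r_l}$. So $\gamma$ centralizes $C/C_1$ and $C_1/(C\cap J_0)$, and again centralizes $C$.

Thus $\alpha|_L$, extended by the identity, is an $\F$-automorphism of $LC_T(L)$. This property is preserved by $G$-conjugation. It remains to prove the following, for $L$ as in the lemma:
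\begin{equation}\label{extend}
\text{if $\beta\times\mathrm{id}\in\Aut_\F(LC_T(L))$, then $(L,\beta)$ is a move.}
\end{equation}
The group $C_T(L)$ contains $y_j-y_{j'}$ for all $j,j'$ outside the cell. So the first condition of Lemma \ref{fc} holds for $LC_T(L)$, which is therefore centric. Suppose $\beta\times\mathrm{id}\in\Aut_\F(LP)$ with $C_T(L)\le P<C_S(L)$, and let $P_1$ be the normalizer of $P$ in $C_S(L)$. By the extension axiom, the automorphism extends to $LP_1$. The extension normalizes $P_1=C_{LP_1}(L)$ and centralizes $P$ and $P_1/P$, so it centralizes $P_1$. Induction gives \eqref{extend}.
\end{proof}

In the next lemma, $(*)$ denotes the case where the type is O0, $e=2$, and the cell of $s$ is double. Note that $wT_s$ is the $T$-conjugacy class of $w$, for any lift $w$ of $s$.

\begin{lemma}\label{unique}
Let $w=w_s$ come from a special pair.
\begin{enumerate}
\item[(i)] Let $w'\in wT$ with $w'\sim w$ and $w'^2=w^2$. Suppose that $w'\in wT_sJ_0$, or that $s$ is not a sign change and $(*)$ does not hold. Then $w'\in wT_s$.
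\item[(ii)] Unless $(*)$ holds, $wT_s$ is invariant under each $g\in G$ centralizing $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $w'=wx$, so that $x+x^s=0$. We may change $x$ by an element of $T_s$, and so arrange that $x\in\Omega_1(C_T(s))$. This is clear under the first hypothesis. Under the second, say $s=\sigma_{12}$, make the first and third coordinates of $x$ equal; then $x+x^s\in Z_0$ forces the first two to be equal. If $s=\rho_i$, we also make the $i$-th coordinate zero.

Now $x\in U$, and $x$ centralizes the group $K_s$ or $K_sK_{s'}$ on which the automorphism $\beta$ of Proposition \ref{structure}(iv) acts. Hence $\beta$ fixes $x$. Applying $\beta^{-1}$ gives $u_s+x\sim u_s$. So $x\in T_s$, by Lemma \ref{uconj} or by weights.

(ii) If $s$ is not a sign change, apply (i). Let $s=\rho_i$. If $x\in T$ and $x+x^s=0$, then $x\in\gen{t_i}+J_0$. Indeed, the only other way to have $x+x^s\in Z_0$ is in type SD0, with $x$ odd at $i$ and equal to $\pm y$ elsewhere, and such an $x$ is not in $T$. So the lifts of $s$ with square $w^2$ lie in at most two cosets of $T_s+J_0$.

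The stabilizer of the block $i$ in $G$ permutes these cosets. After conjugation, its intersection with $S$ is a Sylow $2$-subgroup of it. This intersection fixes both cosets, which are distinguished by $\delta$. So the whole stabilizer fixes them, and (i) applies.
\end{proof}

\section{The group $G$}\label{s6}

From now on assume $O^2(\F)=\F$. A homomorphism $G\to C_2$ which kills all root subgroups is invariant under our generators of $\F$, so it kills $\foc(\F)=S$. Thus
\begin{equation}\label{char}
\text{no nontrivial homomorphism $G\to C_2$ kills all root subgroups.}
\end{equation}

We divide the reflections of $W$ into \emph{components}. In the cyclic type, these are the sets of transpositions of the factors in Lemma \ref{cyclicW}. Otherwise, the transpositions of $W/E$ generate a product of symmetric groups $\Sym(\Delta)$, where the sets $\Delta$ partition the blocks; the component $\Delta$ consists of the reflections supported in $\Delta$. Reflections $s,s'$ in different components commute, and $T_s\cap T_{s'}=0$. We call $\F$ \emph{connected} if there is only one component.

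\subsection{Connectedness}
\begin{lemma}\label{gen}
$G$ fixes each component and is generated by the root subgroups.
\end{lemma}

\begin{proof}
The components partition the blocks or, in the cyclic type, the reflections of $S/T$. On this set $S$ induces a Sylow $2$-subgroup of the full symmetric group, and conjugate components give parts of equal size. So if $G$ moves a component, some element of $S$ induces an odd permutation of the components. Root subgroups fix all components, so this contradicts \eqref{char}.

Let $M$ be generated by the root subgroups. Each symmetric factor has a sign character which extends to $G$ and is trivial on the other reflections. (For a factor $\gen s$ of order $2$ in the cyclic type, use the action on the subgroup of order $4$ in $T_s$.) By \eqref{char}, $M$ covers each factor. Again by \eqref{char}, it suffices to show that $G/M$ is a $2$-group. For noncyclic $Q$ this is clear.

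In the cyclic type, $W=W_0C_W(W_0)$, where $W_0$ is generated by the reflections. Let $g\in C_W(W_0)$ have odd order. It centralizes every $T_s$, so $W_0$ centralizes $[\Omega_1(T),g]$. But an element of $\Omega_1(T)$ fixed by all reflections $s\in S/T$ is a sum of the corresponding $z_s$, and so is fixed by $g$. Hence $g=1$.
\end{proof}

\begin{proposition}\label{connected}
If $O_2(\F)=1$ and $\F$ is not connected, then $S$ is the direct product of two nontrivial strongly closed subgroups.
\end{proposition}

\begin{proof}
Let $Q$ be noncyclic. If no root four-group lies over a component $\Delta$, then $\sum_{i\in\Delta}z_i\ne0$ is central in $\F$, by Proposition \ref{structure}(iii). So every component has a root four-group, and $Z_0=0$. In particular $(*)$ does not arise.

In all types, let $M_i\ne1$ be the normal subgroup of $G$ generated by the root subgroups over the $i$-th component. By Lemma \ref{unique}(ii), commutators between the generators of root subgroups over $s$ and $s'$ in different components lie in $T_s\cap T_{s'}=0$. So $G$ is the central product of the $M_i$, and $S$ is the central product of the groups $S_i=S\cap M_i$.

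Let $(R,\alpha)$ be special, say with $K\le S_1$. Then $S_i\le C_S(K)\le R$ for $i\ne1$. We claim that $\alpha$ centralizes these $S_i$. In kind (Q) this follows from $[C_S(K),\alpha]\le Z(K)\le Z$.

In kind (V), let $\lambda\colon C_S(K)\to K$ be the projection along the fixed points of $\alpha$. By Lemma \ref{transfer}, $\lambda$ kills $\foc(C_\F(K))$. So its restriction to $S_i$ extends to a homomorphism on $M_i$. It suffices to show that $\lambda$ kills $K^*=[R^*,\alpha^*]$ for each special pair $(R^*,\alpha^*)$ with $K^*\le S_i$. If that pair has kind (Q), then $\alpha^*$ centralizes $K$, so $K^*\le\foc(C_\F(K))$.

Suppose both pairs have kind (V), with sets of blocks $I$ and $I^*$ and projections $\lambda$ and $\lambda^*$. Write $z_I$ and $w_I$ for products over $I$. For $l\in I^*$ we have $\lambda(z_l)=1$. The group $R\cap S_1$ is transitive on $I$, the group $S_i$ is transitive on $I^*$, and $a$ induces an inner automorphism of $S_i$. So $\lambda(w_l)$ is independent of $l$ and is fixed by $R$ and $a$. Hence it is $1$ or $z_I$.

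Assume $\lambda(w_l)=z_I$. Applying $\alpha$ and then the $S_1$-component of $a$ gives $w_l\sim w_lz_Iw_I\sim w_lw_I$. If $\lambda^*(w_I)=1$, then applying $\alpha^{*-1}$ and $\alpha^{-1}$ gives $z_l\sim z_lz_I$, contrary to weights. So $\lambda^*$ is nontrivial on $K$, and $|I|$ is odd. As $|I|$ is a power of $2$, we have $I=\{j\}$. By symmetry $I^*=\{l\}$ and $w_j\sim w_jw_l$. Then $z_j\sim z_l$, contrary to Lemma \ref{gen}. The claim follows.

Hence $S_1$ and $\prod_{i\ne1}S_i$ are strongly closed. Their intersection is strongly closed and abelian, so it is trivial.
\end{proof}

\subsection{The isomorphism type of $G$}
\begin{lemma}\label{tits}
Let $G^*$ be an extension of $T$ by a finite Coxeter group whose reflections act on $T$ as reflections, with $T_s\cap T_{s'}=0$ for distinct simple reflections $s,s'$. Suppose that each reflection $s$ has a coset of lifts $w_sT_s$, and that $G^*$ permutes these cosets by conjugation. Then the $w_s$, for $s$ simple, satisfy the braid relations. So $G^*$, together with these lifts, is determined by the action on $T$ and the squares $w_s^2$.
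\end{lemma}

\begin{proof}
The quotient of the two sides of the braid relation for $s,s'$ is the product of $w_s$ with a conjugate of $w_s^{-1}$ or $w_{s'}^{-1}$ lying over $s$. So it is in $T_s$. By symmetry it is in $T_{s'}$, and hence trivial. The action, the squares and the braid relations present a group of order at most $|G^*|$.
\end{proof}

The \emph{standard root subgroups} of $N$ are the conjugates of the following groups:
\begin{itemize}
\item $\gen{y_1-y_2,\,z_1\sigma_{12}}$;
\item for each $r\in Q\setminus\gen t$ with $rQ'\in D$, the group $\gen{z_1,r_1}$ if $r^2=1$, and the group $\gen{y_1,r_1}$ otherwise.
\end{itemize}
The conjugates of $z_1\sigma_{12}T_{\sigma_{12}}$ and of $r_1T_{\rho_1}$ are families of cosets as in Lemma \ref{tits}. We call $\F$ \emph{normalized} if $G=N$ and its root subgroups are exactly the standard ones.

\begin{proposition}\label{normal}
If $\F$ is connected, it is isomorphic to a normalized system. For noncyclic $Q$, the isomorphism preserves $J$ and $\{z_1,\dots,z_m\}$.
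\end{proposition}

\begin{proof}
In the cyclic type, $W=\Sym(k)$ for some $k$, by Lemma \ref{gen}. Let $s_1,\dots,s_{k-1}$ be its Coxeter generators.

Otherwise put $k=m$, and choose reflections $s_i$ over $(i\ i+1)$, with $s_1=\sigma_{12}$. By Lemma \ref{signedW}, $(s_is_{i+1})^3\in\gen{\rho_i\rho_{i+2}}$. This element commutes with $s_is_{i+1}$, so it is trivial. Thus again $\gen{s_1,\dots,s_{k-1}}\cong\Sym(k)$.

Let $\gamma_1$ generate $T_{s_1}$, and put $\gamma_{i+1}=\gamma_i^{s_{i+1}}-\gamma_i\in T_{s_{i+1}}$. We have $T_{s_i}^{s_{i+1}}=T_{s_{i+1}}^{s_i}$ and $T_{s_i}\cap T_{s_j}=0$ for $i\ne j$. It follows that $\gamma_i$ generates $T_{s_i}$, and that the $s_i$ act on the $\gamma_j$ as on the simple roots of type $A_{k-1}$. Write $\gamma_{ij}$ for the images in $T$ of all the roots.

\medskip\noindent\textit{The cyclic type.}
Lemmas \ref{unique}, \ref{gen} and \ref{tits} show that $G/\gen{\gamma_1,\dots,\gamma_{k-1}}$ is generated by elements satisfying the Coxeter relations. So the $\gamma_i$ generate $T$. Thus $T$ is a quotient of the group of vectors of sum zero in $(\mathbb Z/2^e)^k$. The kernel meets the cyclic group generated by each root trivially, so it consists of constant vectors. Counting reflections in $S/T$ gives $\lfloor k/2\rfloor=\lfloor m/2\rfloor$. Comparing orders, we get $k=m$, and the kernel is $Z_0$. Lemmas \ref{tits} and \ref{unique}(i) now give the result.

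\medskip\noindent\textit{The action on $T$ in the other types.}
Take $\gamma_1=t_1-t_2$. The element $\gamma_{ij}$ is fixed by the sign changes outside $\{i,j\}$, so its coordinates there lie in $\gen z$. Put $t_1'=t_1$, and lift $t_1-\gamma_{1j}=t_2-\gamma_{2j}$ to $t_j'\in\widehat T$. Then $t'_j$ is odd at $j$ and has all other coordinates in $\gen z$. So $t_j\mapsto t_j'$ is an automorphism which fixes each $z_j$, preserves $T$ and commutes with the sign changes.

In the new coordinates, $s_i$ and $\sigma_{i,i+1}$ agree on the $E$-submodule generated by the $\gamma_{ij}$. This consists of the vectors of even sum. If $T$ is larger, they differ on the vectors of odd sum by $c_i(z_i+z_{i+1})$, with $c_i\in\mathbb F_2$. Choose $d_i\in\mathbb F_2$ with $d_i+d_{i+1}=c_i$, and add $\sum d_iz_i$ to each $t'_j$. This removes the difference. So we may identify $W$ with $N/T$.

\medskip\noindent\textit{The extension.}
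If $Q$ is dihedral, $S$ and $N$ split over $T$. So does $G$, by Gasch\"utz's theorem, and $G\cong N$. Otherwise $W$ is a Coxeter group of type $B_m$. By \eqref{char}, there are root subgroups over both classes of reflections. So $G\cong N$ by Lemmas \ref{unique} and \ref{tits}. Replacing $\F$ by an isomorphic system, we may assume $G=N$.

\medskip\noindent\textit{The root subgroups.}
Write $w_s=w^0x$, where $x\in T$ and $w^0$ is a standard lift of $s$. If $s=\rho_i$, choose $w^0$ with the same $i$-th component as $w_s$. By Lemma \ref{unique}(ii), the coset $x+T_s$ is fixed by $C_W(s)$. This also holds in case $(*)$: there $x\in T_s+J_0$ by Proposition \ref{structure}(v), so Lemma \ref{unique}(i) applies.

Invariance under even sign changes and permutations shows that $x$ agrees with $0$ or $\zeta$ outside the cell. Comparing squares, we get $x\in T_s+\gen\zeta$. If $\zeta\ne0$, Lemma \ref{unique}(i) shows that $w^0$ and $w^0\zeta$ do not both occur.

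The classes of standard root subgroups correspond to a basis of $N/N'\cong D\times C_2$. So by \eqref{char} each class occurs, possibly twisted by $\zeta$. An automorphism $g\mapsto g\zeta^{\chi(g)}$ of $N$, for a suitable homomorphism $\chi\colon N\to\mathbb F_2$, removes all the twists.
\end{proof}

\section{Uniqueness of normalized systems}\label{s7}

Let $\F$ be normalized. If $Q\cong D_8$, the root subgroups over $\sigma_{12}$ and $\sigma'_{12}$ generate $L_{12}\cong Q_8\circ Q_8$. Let $\Lambda(\F)$ be the subgroup of $O_3(\Out(L_{12}))\cong C_3\times C_3$ given by the moves on $L_{12}$. It is nontrivial by Lemma \ref{moves}. It is invariant under $r_2r_3$, which interchanges the two quaternion factors. So $\Lambda(\F)$ is either the full group or one of the two diagonal subgroups. By \eqref{extend}, it is full exactly when there are moves on the individual quaternion root subgroups.

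\begin{proposition}\label{rigid}
Let $\F$ and $\F'$ be normalized, with $\Lambda(\F)=\Lambda(\F')$ if $Q\cong D_8$. Then $\F=\F'$.
\end{proposition}

\begin{proof}
By symmetry, it suffices to show that $\alpha\in\F'$ for each special pair $(R,\alpha)$ of $\F$. Put $R_0=KC_S(K)\trianglelefteq R$.

\step1{Suppose that $\alpha|_{R_0}\in\F'$, and that the pair has kind (Q) or $e=2$. Then $\alpha|_{R_0}$ extends to some $\alpha'\in\Aut_{\F'}(R)$ with $[R,\alpha']=K$.}

The group $R_0$ is $\F$-centric, by Lemma \ref{special}(iv). If $e=2$, then $T$ normalizes $R_0$. Otherwise $C_G(U)=T$. So $R_0$ is $\F'$-centric by Lemma \ref{fc}, and the extension exists. It centralizes $R/R_0$, because $\alpha$ does.

\step2{If the pair has kind (Q), then $\alpha\in\F'$.}

By Lemma \ref{moves}, $\alpha|_{R_0}$ is a product of moves which belong to both systems. Let $\alpha'$ be as in (1). The groups $C_R(\alpha)$ and $C_R(\alpha')$ both consist of the elements whose action on $K$ commutes with $\alpha$. Since $R=KC_R(\alpha)$, we get $\alpha=\alpha'$.

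\medskip
We may now assume $Z_0=0$. Let $r$ and $\tilde r$ denote involutions of $Q\setminus\gen t$ with images in $D$, and put $V_i=\gen{z_i,r_i}$. The subgroup $Y=\gen{z_1z_2,z_3,\dots,z_m}$ is fully centralized. Call $r$ \emph{linked} if $z_1$ and $r_1r_2$ are conjugate in $C_\F(Y)$.

\step3{If $e\ge3$, then $r$ is linked. If $e=2$, whether $r$ is linked depends only on $\Lambda(\F)$.}

Put $w=z_1\sigma_{12}$. The root subgroup $\gen{y_1-y_2,w}$ commutes with its conjugate by $r_2$. The product $ww^{r_2}=(zr)_1(zr)_2$ is $T$-conjugate to $r_1r_2$. If $e\ge3$, moves on these two root subgroups carry it to $(y_1-y_2)+(y_1+y_2)=z_1$. These moves centralize $Y$.

Let $e=2$. A special pair of $C_\F(Y)$ has $Y\le Z$. So by Proposition \ref{structure} it has kind (Q), and its only cell is $\{1,2\}$. By Lemma \ref{unique}(i), its groups $K_s$ lie in $L_{12}$. By \eqref{extend}, it acts on $L_{12}$ as an element of $\Lambda(\F)$. Also $L_{12}\trianglelefteq C_G(Y)$. So the class of $z_1$ in $C_\F(Y)$ is its orbit under $C_G(Y)$ and $\Lambda(\F)$. This proves (3).

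\medskip
If a pair of kind (V) has two factors in the $N$-class of $V_1$, then $r_1r_2\sim z_1z_2$, so $r$ is not linked. In particular, if $e\ge3$, each pair of kind (V) has $|\Sigma|=1$. In general, the stabilizer in $R$ of a factor $K_s$ of such a pair centralizes it, since it commutes with $\alpha$ on $\overline X$. So $R=R_0$ when $|\Sigma|=1$.

\step4{Let $\beta_i$ be an automorphism of $V_i$ of order $3$. There is a homomorphism $\lambda_i\colon C_N(V_i)\to V_i$, equal to the identity on $V_i$, such that $x\mapsto x[\lambda_i(x),\beta_i]$ is an $\F$-automorphism of $C_S(V_i)$. Moreover $\lambda_i(x^\varphi)=\lambda_i(x)^\varphi$ for every $\F$-morphism $\varphi$ which is defined on a subgroup of $C_S(V_i)$ containing $V_i$ and normalizes $V_i$.}

After conjugating in $N$, we may assume $V_i$ fully centralized. For $e\ge3$ this holds because the class contains the group $K$ of a special pair, and for $e=2$ because $T$ normalizes $V_i$. We have $C_N(V_i)=V_i\times N_1$ and $C_S(V_i)=V_i\times S_1$, where $N_1$ and $S_1$ are of the same type as $N$ and $S$, with $m-1$ blocks.

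The automorphism $\beta_i$ lies in $\F$, so it extends to $C_S(V_i)$. The group $\Aut(S_1)$ is a $2$-group. To see this, let $\gamma$ have odd order, and apply Lemmas \ref{wc} and \ref{signedW} to the fusion system of $S_1\rtimes\gen\gamma$. Sylow $2$-subgroups of symmetric groups are self-normalizing, so $\gamma$ centralizes the self-centralizing normal subgroup $T\cap S_1$. Hence $\gamma=1$.

So the extension of $\beta_i$ centralizes $C_S(V_i)/V_i$. Let $\lambda_i$ be the projection on $V_i$ along its fixed points. By Lemma \ref{transfer}, $\lambda_i$ kills $C_0=\foc(C_\F(V_i))$, so it extends to $C_N(V_i)$. By the same lemma, $\Aut_\F(V_i)$ acts on $C_S(V_i)/C_0$, and each $\varphi$ acts through this group. As $\gen{\beta_i}$ is normal in $\Aut(V_i)$, the last assertion follows.

\step5{The maps $\lambda_i$ are the same for $\F$ and $\F'$.}

Take $i=1$. We must determine $\lambda_1$ on the standard root subgroups of $N_1$. It kills the quaternion ones, since their moves centralize $V_1$. It also kills $z_2,\dots,z_m$. The element $y_1-y_3$ centralizes $\tilde r_2$ and acts nontrivially on $V_1$. So $\lambda_1(\tilde r_2)=z_1^{\mu(r,\tilde r)}$ with $\mu(r,\tilde r)\in\{0,1\}$.

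Suppose $\mu(r,\tilde r)=\mu(\tilde r,r)=1$. Identify $\gen{z_1,r_1,z_2,\tilde r_2}$ with the group of even subsets of $\{1,\dots,5\}$ by
\[z_1=\{1,2\},\quad r_1=\{1,5\},\quad z_2=\{3,4\},\quad\tilde r_2=\{3,5\}.\]
The automorphisms in (4) act as $3$-cycles on $\{1,2,5\}$ and $\{3,4,5\}$. They generate $A_5$, and they centralize $z_3,\dots,z_m$.

Let $\tilde r=r$. If $\mu(r,r)=1$, the element $(2\,3\,4)$ shows that $r$ is linked. If $\mu(r,r)=0$, then $r_1r_2\sim z_1r_2\sim z_1z_2$, so $r$ is not linked. By (3), $\mu(r,r)$ is the same in both systems.

Now let $rQ'\ne\tilde rQ'$, so that $Q$ is dihedral. We claim that $\mu(r,\tilde r)=0$. If $\mu(r,\tilde r)=1$ and $\mu(\tilde r,r)=0$, then
\[z_2\sim\tilde r_2\sim\tilde r_2r_1\sim z_2r_1\sim z_2z_1,\]
contrary to weights. If both are $1$, the element $(1\,3)(2\,4)$ gives a morphism which normalizes $J_0$ and sends $r_1$ to $\tilde r_2$. The system $C_\F(J_0)$ has no special pairs, by Proposition \ref{structure} and the remark after it. So this morphism is induced by $N$. That is impossible, as $\delta(r_1)\ne\delta(\tilde r_2)$.

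\step6{If the pair has kind (V), then $\alpha\in\F'$.}

We may write $K=\prod_{i\in I}V_i$, allowing $r$ to vary in its $Q$-class. By (4), the fixed points of $\alpha$ in $C_R(V_i)$ lie in $\ker\lambda_i$. If $|I|>1$, then $e=2$ and $r$ is not linked, so $\lambda_i(V_j)=1$ for $j\ne i$. Hence $\alpha|_{R_0}$ is always a product of the automorphisms in (4), and it lies in $\F'$ by (5). If $|I|=1$ we are done.

Otherwise take $\alpha'$ as in (1). The groups $C_R(\alpha)$ and $C_R(\alpha')$ are complements to $K$ in $R$. The $R$-module $K$ is induced from the module $V_i$ for $C_R(V_i)$. Both complements meet $C_R(V_i)$ inside $\ker\lambda_i$, so they give the same complement in $C_R(V_i)/\prod_{j\ne i}V_j$. By Shapiro's lemma they are $K$-conjugate. So $\alpha'\in\alpha\Inn(R)$, and $\alpha\in\F'$.
\end{proof}

\section{The case $Q\cong Q_8$}\label{s8}

\begin{proposition}\label{q8}
Let $Q\cong Q_8$. Up to isomorphism, there is at most one saturated fusion system $\F$ on $S$ with $O^2(\F)=\F$ and $O_2(\F)=1$.
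\end{proposition}

\begin{proof}
In $N_\F(J_0)$, the series $1<J_0<J=C_S(J_0)$ is a central series of strongly closed subgroups. So $J$ is normal there. We now let $G$ be the model of $N_\F(J_0)$. By Lemma \ref{wc}, $\F$ is generated by $\F_S(G)$ and the special pairs.

Write $Q^{(i)}$ for the $i$-th factor of $J$. The elements $x\in J$ with $|[J,x]|=2$ are those of the sets $Q^{(i)}J_0\setminus J_0$. So $G$ permutes the blocks. The kernel of the action of $G/J$ on the blocks is a subgroup $O$ of $C_3^m$, acting on $J/J_0=(Q/Q')^m$.

Steps (1)--(6) and (8) of the proof of Proposition \ref{structure} do not use $G$. The exceptional case does not arise, since $T=\widehat T/Z_0$. Nor does kind (V), since $y_j\in T$ and $Z_0\ne0$. There is just one change. If the cells are double, then $\Out(L_c)\cong O_4^-(2)\cong\Sym(5)$, and $\alpha$ has order $5$. Otherwise the proposition holds, and each cell has two blocks and one reflection.

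\step1{The pairs with $\alpha$ of order $5$ are not needed to generate $\F$.}

Let $J_1$ be the product of the $Q^{(i)}$ over the blocks in cells. It normalizes $X=Z\prod L_c$ and centralizes $Z$. The group $J_1/(J_1\cap X)$ is a product of four-groups, one for each cell, each acting on $\overline{X_c}$ as a Sylow $2$-subgroup of $\Omega_4^-(2)\cong A_5$. As $R$ commutes with $\alpha$ on $\overline X$, we have $R\cap J_1\le X$. So $N_{J_1}(R)$ induces the diagonal four-group.

Together with $\alpha$, it generates a group which centralizes $Z$ and $R/X$ and induces $A_5$ on $\overline X$. The image of this group in $\Gamma$ has a strongly embedded subgroup, so it has no nontrivial normal $2$-subgroup. It is therefore $A_5$, and it meets $\Gamma_0$ in $A_4$. It is generated by its elements of order $3$ inverted by $\bar a$, and these give special pairs. This proves (1).

\step2{Statement \eqref{induced}, Lemma \ref{fc} and Lemma \ref{moves} hold, the last with conjugation by $N_G(T)$.}

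Call the product of cyclic subgroups of order $4$, one in each $Q^{(i)}$, a \emph{torus}. Then $G$ permutes the tori. If $\alpha$ has order $3$, then $R$ contains no torus. Indeed, let $i$ be in the cell of $s$, and let $x\in R\cap Q^{(i)}$ have order $4$. Then $[x,w_s]\in K\cap J\le T$ forces $x\in T$, contrary to step (2) of Proposition \ref{structure}. This gives \eqref{induced}. Also $C_G(U)=T$, because $U$ contains $J_0$ and has an odd coordinate in every block. So the proofs of the two lemmas apply.

\step3{$G$ induces $\Sym(m)$ on the blocks, and $O=C_3^m$.}

The first claim follows from the first paragraphs of the proofs of Lemma \ref{gen} and Proposition \ref{connected}. By \eqref{char} and (2), there is a move $(K_s,\beta)$, say with $s=\sigma_{12}$. Put $P=L_{12}C_T(s)$. Then $K_s\le P$ and $P'=\gen{z_s}$. So $P\le K_sC_S(K_s)$, and $\beta$ acts on $P$, centralizing $Z(P)$.

Identify the symplectic group of $P/Z(P)$ with $\Sym(6)$, so that transvections are transpositions. Then $Q^{(1)}$ induces the four-group of even permutations of four letters, and $\beta$ induces a $3$-cycle inverted by $t_1$. These generate $A_5$. So there is a $3$-element $\gamma\in\Aut_\F(P)$, centralizing $Z(P)$, whose image has order $3$ and normalizes the four-group.

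The fixed points of the four-group have preimage $\gen{z_1}Z(P)$, and $\Omega_1(\gen{z_1}Z(P))=J_0$. So $\gamma$ normalizes $J_0$ and is induced by $G$. It fixes $t_3,\dots,t_m$, and it acts nontrivially on the diagonal of the first two factors of $J/J_0$. Thus $(1,1,0,\dots,0)\in O\le\mathbb F_3^m$.

Hence $O$ contains vectors with any given support of size $2$. If $O$ were proper, it would be the kernel of a linear form with no zero coefficient. Invariance under $\sigma_{12}$ would make the first two coefficients equal, which is impossible.

\step4{Conclusion.}

Let $K_i\cong Q_8$ be the commutator of $J$ with an element of order $3$ lifting a generator of the $i$-th factor of $O$. Then $J$ is the central product of the $K_i$, which $G$ permutes. Also $G$ is the product of $G_1=N_G(T)$ with a central product of $m$ copies of $SL_2(3)$.

An element of $T$ lying in a second torus is centralized by a $3$-element which carries that torus to $T$. So $G_1$ controls the fusion of elements of $T$. The conclusions of Lemma \ref{signedW} hold for $W=G_1/T$. Hence Lemmas \ref{uconj} and \ref{unique} hold for $G_1$. Use $K_i$ as the root subgroup over $\rho_i$; the last paragraph of the proof of Lemma \ref{unique} applies to the two $T_{\rho_i}$-cosets in $K_i\setminus T$.

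The proof of Proposition \ref{normal} now identifies $G_1$ with $N$, with standard root subgroups. In particular $K_i=Q^{(i)}$. As $\Aut(SL_2(3))=\Aut(Q_8)$, this extends to an identification of $G$ with $(SL_2(3)\wr\Sym(m))/\gen\zeta$. Steps (1) and (2) of Proposition \ref{rigid} complete the proof.
\end{proof}

\section{Proofs of the main results}\label{s9}

We use two theorems of Goldschmidt. If a Sylow $2$-subgroup of a finite simple group has a nontrivial strongly closed abelian subgroup, then it has class at most $2$ \cite[Theorem A]{Go1}. A Sylow $2$-subgroup of a finite simple group is not the direct product of two nontrivial strongly closed subgroups \cite[Corollary A1]{Go2}. Our group $S$ has class greater than $2$. So the fusion system $\F$ of any simple group with Sylow $2$-subgroup $S$ satisfies $O_2(\F)=1$, and $O^2(\F)=\F$ by the focal subgroup theorem.

\begin{proof}[Proof of Theorem \ref{B}]
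The bounds on $n$ give $m\ge6$, and $m\ge13$ in the cyclic type. If $Q\cong Q_8$, apply Proposition \ref{q8}. Otherwise we may assume, by Proposition \ref{connected}, that $\F$ is connected. The fusion system of any perfect group containing $N$ with odd index is also connected. By Proposition \ref{normal}, we may assume that all these systems are normalized. If $Q\not\cong D_8$, Proposition \ref{rigid} gives $\F\cong\F_S(H)$.

Let $Q\cong D_8$. There is at most one normalized system for each of the three values of $\Lambda$. In types O0 and O2, apply the automorphism $t\mapsto t$, $r\mapsto tr$ of $Q$ in all blocks. This preserves $N$ and its standard root subgroups. It centralizes one quaternion factor of $L_{12}$ and induces an outer automorphism on the other. So it interchanges the two diagonal values of $\Lambda$.

If $\Lambda$ is full, then $z_1$ is conjugate to an element of $S\setminus J$. This conjugacy also holds in the orthogonal groups, since the noncentral involutions of $\Omega_4^+(q)$ are conjugate. It fails in the alternating groups, where $z_1$ moves four letters and the elements of $S\setminus J$ move at least eight.

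In types O0 and O1, let $H_0$ be the monomial subgroup of $P\Omega^\eta_{2m}(3)$ or $\Omega_{2m+1}(3)$, respectively, with respect to an orthonormal basis. It is perfect and contains $N$. Its diagonal subgroup is a normal $2$-subgroup which contains $z_1$ and lies in $J$. So $\Lambda$ is diagonal for $H_0$, and $O_2(\F_S(H_0))\ne1$.

The systems with diagonal $\Lambda$ are therefore, up to isomorphism, those of the following groups:
\begin{itemize}
\item $H_0$ in type O0;
\item $H_0$ and $A_{4m}$ in type O1, their systems being nonisomorphic;
\item $A_{4m+2}$ in type O2.
\end{itemize}
All our isomorphisms preserve $J$ and $\{z_1,\dots,z_m\}$. So $\Lambda$ is full for the simple orthogonal groups, for every $q\equiv\pm3\bmod8$. As $O_2(\F)=1$, we have $\F\not\cong\F_S(H_0)$, and one of (i)--(iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A simple system on $S$ satisfies $O_2(\F)=1$ and $O^2(\F)=O^{2'}(\F)=\F$. If $S$ is the direct product of two strongly closed subgroups and $O^{2'}(\F)=\F$, then $\F$ is the product of saturated systems on the factors \cite[Proposition 3.3]{AOV1}. So by simplicity one factor is trivial, and Theorem \ref{B} applies.
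\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The first statement follows from Theorem \ref{B} and Goldschmidt's theorems. If $H=PSL_n(q)$, then $G$ has the $2$-fusion system of $PSL_n(q)$. By \cite[Theorem A]{Ka}, a simple group with this fusion system and satisfying $(\mathcal{CK})$ is one of the groups stated.
\end{proof}

\end{document}
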